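\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{remark}{Remark}

\title{A short proof of the connected sum formula\\ for Homflypt skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilmer and Zhong showed that the Homflypt skein module of $M_1\#M_2$ is the tensor product of the modules of $M_1$ and $M_2$, after inverting a family of scalars indexed by pairs of Young diagrams. We give a short elementary proof, which constructs the inverse map by cutting links along the separating sphere. The proof requires fewer scalars to be inverted. It applies unchanged to relative skein modules, where it confirms a conjecture of Gilmer and Zhong.
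\end{abstract}

\section{Introduction}

All $3$-manifolds are smooth and oriented. All links are oriented and framed, a framing being a homotopy class of nowhere zero normal vector fields.

\begin{Def}
\textbf{The Homflypt skein module}\quad Fix a commutative ring $k$ with units $x,v,s$ such that $z=s-s^{-1}$ is also a unit. The $k$-module $S(M)=S_k(M)$ has one generator for each isotopy class of links in $M$, the empty link $\phi$ included, and has the local relations
\[
x^{-1}L_+-xL_-=zL_0,\qquad L^{(1)}=xv^{-1}L,\qquad L\sqcup O=\frac{v^{-1}-v}{z}\,L .
\]
Here $L_+,L_-,L_0$ differ in a ball by a positive crossing, a negative crossing and the oriented smoothing, $L^{(1)}$ is $L$ with an extra positive twist, and $O$ is the zero-framed unknot.
\end{Def}

\begin{remark}
Two elementary facts will be used. (1) By general position, removing an open ball from $M$ does not change $S(M)$. So the disjoint union of links in the two punctured summands defines a homomorphism
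\[
\iota\colon S(M_1)\otimes S(M_2)\longrightarrow S(M_1\#M_2).
\]
(2) In $S(S^2\times I)$, where $I=[0,1]$, every link is a multiple of $\phi$. Indeed, the link can be pushed into a ball, where the usual induction on crossings reduces it to framed unlinks.
\end{remark}

\begin{Thm}\label{main}
Suppose that
\begin{equation}
v^2-s^{2j}\ \text{ is a unit of $k$ for every } j\in\mathbb Z. \tag{$*$}
\end{equation}
Then $\iota\colon S_k(M_1)\otimes S_k(M_2)\to S_k(M_1\#M_2)$ is an isomorphism.
\end{Thm}

Gilmer and Zhong \cite{GZ} work with the ring $\mathcal R$ obtained from $\mathbb Z[v^{\pm1},s^{\pm1}]$ by inverting $s^{2n}-1$ for $n>0$, together with
\[
c_{\lambda,\mu}=z\Big(v^{-1}\sum_{(i,j)\in\lambda}s^{2(j-i)}-v\sum_{(i,j)\in\mu}s^{-2(j-i)}\Big)
\]
for all nonempty Young diagrams $\lambda,\mu$ of equal size. If $\lambda$ is a single row (upper signs) or a single column (lower signs) with $n\ge1$ cells, then
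\[
c_{\lambda,\lambda}=(s^n-s^{-n})\big(v^{-1}s^{\pm(n-1)}-vs^{\mp(n-1)}\big).
\]
A factor of a unit is a unit, so $(*)$ holds in $\mathcal R$. Their main theorem follows.

\begin{Cor}[{\cite[Theorem 1]{GZ}}]
\[
S_{\mathcal R[x,x^{-1}]}(M_1\#M_2)\cong S_{\mathcal R[x,x^{-1}]}(M_1)\otimes S_{\mathcal R[x,x^{-1}]}(M_2).
\]
\end{Cor}

\begin{remark}
The proof in \cite{GZ} is modelled on Przytycki's proof for the Kauffman bracket \cite{P}. For surjectivity it computes the action of an encircling loop on a basis of the Hecke algebra built from Young idempotents. For injectivity it uses the freeness of the skein module of a handlebody, an analysis of handle slides, and an induction on $2$-handles. Gunningham, Jordan and Safronov \cite{GJS} obtained the analogous formula for quantum groups away from roots of unity. They use Walker's gluing theorem and identify the category attached to $S^2$ with a M\"uger center. The proof below needs none of these tools. It rests on one isotopy of braids, one identity in the Hecke algebra, and the observation that a link can be cut along two parallel spheres in either order.

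Each ingredient has antecedents. Sliding over the sphere to remove intersections, and reducing along parallel surfaces, both occur in \cite{P,GZ}. Slides of a single strand, and the scalars $v^2-s^{2j}$, occur in the study of $S^1\times S^2$ in \cite{GZ2}. Our isotopy is a framed form of the spherical braid relation \cite{FV}. Lemma \ref{murphy} is a form, over any ring, of the known description of the spectrum of the Murphy operators; compare the induction in \cite{IO}. Lemma \ref{indep} is a concrete version of the Morita-type argument made in \cite[section 1.2]{GJS} for modules generated by invariants.
\end{remark}

\begin{Def}
\textbf{The relative Homflypt skein module}\quad Let $X$ and $Y$ be disjoint finite sets of framed points in $\partial M$. Replacing links in Definition 1 by relative links which enter at $X$ and leave at $Y$, and requiring isotopies to fix $\partial M$, gives the module $S_k(M,X,Y)$.
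\end{Def}

\begin{Thm}\label{rel}
Assume $(*)$. For $i=1,2$, let $X_i,Y_i\subset\partial M_i$ be such sets, with $|X_i|=|Y_i|$. Then
\[
S_k(M_1\#M_2,X_1\cup X_2,Y_1\cup Y_2)\cong S_k(M_1,X_1,Y_1)\otimes S_k(M_2,X_2,Y_2).
\]
\end{Thm}

In \cite{GZ} this is proved over $\mathbb Q(x,v,s)$ and conjectured over a certain localization of $\mathcal R[x,x^{-1}]$. Theorem \ref{rel} contains that conjecture.

We assume $(*)$ from now on. In section 2, we show that strands crossing a sphere can be cut, so that $\iota$ is onto. In section 3, we show that cutting defines an inverse of $\iota$. Section 4 works out the case of two strands. Section 5 proves the algebraic lemma stated in section 2, and section 6 treats Theorem \ref{rel}.

\section{Epimorphism for connected sums}

\subsection{The Murphy operators}

Let $A$ be a $k$-algebra containing units $g_1,\dots,g_{n-1}$ which satisfy the braid relations and the Hecke relation $g_i-g_i^{-1}=z$. The Murphy operators, in the braid form of Ram and Morton (see \cite{M}), are
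\[
T_1=1,\qquad T_{m+1}=g_mT_mg_m=g_m\cdots g_1\,g_1\cdots g_m .
\]
The last word describes the braid in which strand $m+1$ encircles the first $m$ strands. This braid commutes with every braid on those $m$ strands, so $T_{m+1}$ commutes with $T_m$. A short calculation, given in section 5, yields:

\begin{Lem}\label{murphy}
$T_m-v^2s^{2j}$ is a unit of $A$ for all $1\le m\le n$ and $j\in\mathbb Z$.
\end{Lem}

\subsection{Cutting strands along a sphere}

A \emph{configuration} is a finite set of framed points in $S^2$, each marked ``up'' or ``down''. It is \emph{balanced} if the two marks occur equally often. Let $H(P,Q)$ be the relative skein module of tangles in $S^2\times I$ which meet the bottom in $P$ and the top in $Q$, directed as marked. The product $ab$ is $a$ with $b$ stacked on top, and $1_P=P\times I$. A \emph{cutting} of $P$ is an expression of $1_P$ as a finite sum
\[
1_P=\sum_i a_ib_i,\qquad a_i\in H(P,\emptyset),\quad b_i\in H(\emptyset,P).
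\]
A framed braid $\gamma$ from $P$ to $Q$ carries it to a cutting of $Q$, namely
\begin{equation}\label{transport}
1_Q=\sum_i(\gamma^{-1}a_i)(b_i\gamma).
\end{equation}

\begin{Lem}[The Cutting Lemma]\label{cut}
Every balanced configuration has a cutting.
\end{Lem}

\begin{proof}
Let $P$ be balanced, with $2n$ points. We use induction on $n$, the case $n=0$ being trivial. The products $ab$ with $a\in H(P,\emptyset)$ and $b\in H(\emptyset,P)$ span a two-sided ideal of $H(P,P)$. Let $A$ be the quotient algebra. We must show that $A=0$. If a tangle from $P$ to $P$ meets some level sphere transversally in fewer than $2n$ points, these points are balanced and have a cutting by induction. Such a tangle is therefore zero in $A$.

Write $S^2=\mathbb C\cup\{\infty\}$. By \eqref{transport} we may take $P=\{1,\dots,2n\}$, with the first $n$ points up, the last $n$ down, and all framed by the vector $\sqrt{-1}$. Braids in $\mathbb C\times I$ are given the constant framing $\sqrt{-1}$, which is the blackboard framing for diagrams in $\mathbb R\times I$. With the product orientation, counterclockwise rotation gives positive twists, and gives positive crossings between upward strands.

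Consider two braids in which only the point $n$ moves. In $\alpha$ it travels counterclockwise around the circle with diameter $[0,n]$. In $\beta$ it travels clockwise around the circle with diameter $[n,2n+1]$. Here is the view from above for $n=3$, with the up points solid.
\[
\begin{tikzpicture}[scale=.65]
\draw[thick] (1.5,0) circle (1.5);
\draw[thick] (5,0) circle (2);
\draw[dashed] (3,-2.5)--(3,2.5);
\draw[dashed] (3,0) arc (0:38:4);
\draw[dashed] (3,0) arc (0:-38:4);
\draw[dashed] (3,0) arc (180:142:4);
\draw[dashed] (3,0) arc (180:218:4);
\draw[thick,->] (1.55,1.5)--(1.45,1.5);
\draw[thick,->] (4.95,2)--(5.05,2);
\foreach \p in {1,2,3} \fill (\p,0) circle (.1);
\foreach \p in {4,5,6} \draw (\p,0) circle (.1);
\node at (-.1,1.2) {$\alpha$};
\node at (7,1.5) {$\beta$};
\end{tikzpicture}
\]
Expand the first circle, keeping it tangent at $n$ to the line $\operatorname{Re}\zeta=n$, until it becomes that line together with $\infty$. Then shrink it on the other side to the second circle. No other point of $P$ is met. If the moving point is framed at each stage by its direction of motion in $S^2$, we obtain an isotopy of framed braids fixing the ends. Compared with the constant framing, the direction of motion makes one positive turn along the first circle and one negative turn along the second. Hence, in $H(P,P)$,
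\begin{equation}\label{sphere}
xv^{-1}\,\alpha=x^{-1}v\,\beta .
\end{equation}

We evaluate both sides in $A$. For $i<n$, let $\sigma_i$ be the positive crossing of the upward strands $i$ and $i+1$, and put $g_i=x^{-1}\sigma_i$. The skein relation says that $g_i-g_i^{-1}=z$, and
\[
\alpha=\sigma_{n-1}\cdots\sigma_1\,\sigma_1\cdots\sigma_{n-1}=x^{2n-2}T_n .
\]
In $\beta$ the moving strand passes once over and once under each downward strand. These crossings are positive, since the motion is clockwise and the strands are oppositely directed. Switch the $n$ undercrossings one at a time, using $L_+=x^2L_-+xzL_0$. This turns $\beta$ into $1_P$. Each smoothing replaces a crossing of a braid by a cap and a cup, so the tangle $L_0$ meets the level of that crossing in $2n-2$ points and is zero in $A$. Thus $\beta=x^{2n}$ in $A$.

Now \eqref{sphere} says that $T_n-v^2=0$ in $A$. By Lemma \ref{murphy} this element is a unit. So $A=0$.
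\end{proof}

A link transverse to a separating sphere meets it in a balanced configuration. Inserting a cutting there expresses the link in terms of links which miss the sphere. In particular, $\iota$ is an epimorphism.

\section{Isomorphism for connected sums}

Write $M_1\#M_2=W_1\cup W_2$, where $W_i$ is $M_i$ with an open ball removed and $W_1\cap W_2=S^2\times I$ is the neck. Thus the neck is a collar of $S^2\times\{1\}\subset\partial W_1$, and also of $S^2\times\{0\}\subset\partial W_2$. We identify $S(W_i)$ with $S(M_i)$.

Let $L$ be a link in $M_1\#M_2$. By Sard's theorem, $L$ is transverse to $\Sigma_t=S^2\times\{t\}$ for some $t\in(0,1)$. This sphere divides $L$ into a lower part $L'\subset W_1$ and an upper part $L''\subset W_2$. Choose a cutting $\sum_i a_ib_i$ of the balanced configuration $L\cap\Sigma_t$, and put
\begin{equation}\label{Phi}
\Phi(L)=\sum_i L'a_i\otimes b_iL''\ \in\ S(W_1)\otimes S(W_2).
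\end{equation}
Here $a_i$ is placed in $S^2\times[t,1]\subset W_1$, and $b_i$ in $S^2\times[0,t]\subset W_2$.

\begin{Lem}\label{indep}
$\Phi(L)$ depends neither on $t$ nor on the cutting.
\end{Lem}

\begin{proof}
Take transverse levels $t_1\le t_2$, with cuttings $\sum_i a_ib_i$ at $t_1$ and $\sum_j c_jd_j$ at $t_2$. Write $L=L'KL''$, where $K$ is the tangle between the two levels (an identity tangle if $t_1=t_2$). The element $b_iKc_j$ lies in $S(S^2\times I)$, so we can choose $\kappa_{ij}\in k$ with $b_iKc_j=\kappa_{ij}\phi$. Then
\begin{align*}
\sum_i L'a_i\otimes b_iKL''
&=\sum_{i,j}L'a_i\otimes (b_iKc_j)\,d_jL''
 =\sum_{i,j}\kappa_{ij}\,L'a_i\otimes d_jL''\\
&=\sum_{i,j}L'a_i\,(b_iKc_j)\otimes d_jL''
 =\sum_j L'Kc_j\otimes d_jL''.
\end{align*}
The first and last sums are the two values of \eqref{Phi}.
\end{proof}

\begin{Lem}\label{descends}
$\Phi$ induces a homomorphism $S(M_1\#M_2)\to S(W_1)\otimes S(W_2)$.
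\end{Lem}

\begin{proof}
Let $L_r$, $r\in I$, be an isotopy of framed links. Fix $q\in I$ and a sphere $\Sigma_t$ transverse to $L_q$. For $r$ near $q$ the links $L_r$ remain transverse to $\Sigma_t$. As the parameter runs from $q$ to $r$, their intersections with $\Sigma_t$ trace out a framed braid $\gamma$. Up to isotopy fixing the ends,
\[
L_r'=L_q'\gamma,\qquad L_r''=\gamma^{-1}L_q''.
\]
Compute $\Phi(L_q)$ with any cutting, and $\Phi(L_r)$ with the cutting obtained from it by \eqref{transport}, as Lemma \ref{indep} permits. The braids cancel, so $\Phi(L_r)=\Phi(L_q)$. Thus $\Phi(L_r)$ is locally constant in $r$, and hence constant.

The links in a skein relation agree outside a ball. After an ambient isotopy, we may assume that this ball misses the neck. Use the same level and the same cutting for all these links. In each term of \eqref{Phi}, one tensor factor is then the same for all of them, and the other satisfies the given relation. So $\Phi$ respects the skein relations.
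\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every link $L$ we have $\iota\Phi(L)=\sum_iL'a_ib_iL''=L$. Conversely, $S(W_1)\otimes S(W_2)$ is spanned by the elements $L_1\otimes L_2$ in which both links miss the neck. For these, the cutting $1_\emptyset=\phi\,\phi$ gives $\Phi\iota(L_1\otimes L_2)=L_1\otimes L_2$.
\end{proof}

\section{An example with two strands}

Take $n=1$ in the proof of Lemma \ref{cut}, and let $e$ be the tangle consisting of a cap and a cup. Here $\alpha=1_P$. Smoothing one crossing of $\beta$ leaves $e$ with a positive curl, so $\beta=x^2\,1_P+xz(xv^{-1})e$. Equation \eqref{sphere} becomes $(v^{-1}-v)1_P=ze$, which is the relation found in \cite[section 5]{GZ}. Consequently, for a connected sum of links $L_1\subset M_1$ and $L_2\subset M_2$ formed along the neck,
\[
\Phi(L_1\#L_2)=\frac{s-s^{-1}}{v^{-1}-v}\;L_1\otimes L_2 .
\]

\section{Proof of Lemma \ref{murphy}}

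We use induction on $m$. The case $m=1$ is $(*)$. For the inductive step, write $T=T_m$, $g=g_m$ and $u=v^2s^{2j}$. By hypothesis $T-u$, $T-s^2u$ and $T-s^{-2}u$ are units. Put
\[
w=g^{-1}(T-u)^{-1},\qquad c=uz\,(T-u)^{-1}.
\]
Since $(gTg-u)g^{-1}=g(T-u)+uz$, we have $(T_{m+1}-u)w=g+c$. Moreover $T_{m+1}$ commutes with $T$, and hence with $c$. Therefore
\begin{align*}
(T_{m+1}-u)(wg^{-1}-cw)&=(g+c)g^{-1}-c(g+c)\\
&=1-zc-c^2=(1-sc)(1+s^{-1}c)\\
&=(T-s^2u)(T-s^{-2}u)(T-u)^{-2}.
\end{align*}
The last expression is a unit, so $T_{m+1}-u$ has a right inverse. The same calculation with all products reversed gives a left inverse. \qed

\section{Proof of Theorem \ref{rel}}

Let $L$ be a relative link transverse to $\Sigma_t$. Its lower part $L'$ is a compact oriented $1$-manifold with boundary $X_1\cup Y_1\cup(L\cap\Sigma_t)$. Since $|X_1|=|Y_1|$, the configuration $L\cap\Sigma_t$ is balanced, and Lemma \ref{cut} provides a cutting. So \eqref{Phi} defines an element of $S_k(W_1,X_1,Y_1)\otimes S_k(W_2,X_2,Y_2)$. Balance was the only consequence of $L$ being closed that was used in section 3. Lemmas \ref{indep} and \ref{descends} and the proof of Theorem \ref{main} therefore apply word for word, with all isotopies fixing $\partial(M_1\#M_2)$. \qed

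\end{document}
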